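# A short proof of the Elekes–Poór theorem on Haar null and Haar meager sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes and Poór determined the cardinal invariants of the Haar null and Haar meager ideals of $\mathbb Z^\omega$. Most of their paper is devoted to showing that both ideals have cofinality $\mathfrak c$ in every non-locally compact Polish group with a two-sided invariant metric. We prove this in about a page, using a family of closed sets defined by one formula. We then show that a Haar null or Haar meager set contains only countably many members of this family, which also gives the additivity of both ideals. Short proofs for the covering numbers and uniformities are included, so no earlier computation of these invariants is assumed.

## 1. Introduction

Let $G$ be a Polish group. A Borel set $B\subseteq G$ is

* *Haar null* (Christensen [Ch]) if there is a Borel probability measure $\mu$ on $G$ with $\mu(gBh)=0$ for all $g,h\in G$;
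* *Haar meager* (Darji [Da]) if there are a nonempty compact metric space $L$ and a continuous $w:L\to G$ such that $w^{-1}(gBh)$ is meager in $L$ for all $g,h\in G$.

We call $\mu$ and $w$ *witnesses*. The subsets of such Borel sets form proper $\sigma$-ideals $\mathcal{HN}(G)$ and $\mathcal{HM}(G)$; see [EN]. Call a set *small* if it belongs to at least one of them.

The invariants add, cov, non, cof and the cardinals $\mathfrak b,\mathfrak d,\mathfrak c$ are as in [BJ]. The null and meager ideals of $\mathbb R$ are denoted by $\mathcal N$ and $\mathcal M$. The main results of Elekes and Poór [EP], in their full generality, are as follows.

**Theorem A.**

(a) *If $G$ is a non-locally compact Polish group with a compatible two-sided invariant metric, then*
$$\operatorname{cof}\mathcal{HN}(G)=\operatorname{cof}\mathcal{HM}(G)=\mathfrak c .$$

(b) *For the same groups,*
$$\operatorname{add}\mathcal{HN}(G)=\operatorname{add}\mathcal{HM}(G)=\omega_1 .$$

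(c) $\operatorname{cov}\mathcal{HN}(\mathbb Z^\omega)=\min\{\mathfrak b,\operatorname{cov}\mathcal N\}$ *and* $\operatorname{non}\mathcal{HN}(\mathbb Z^\omega)=\max\{\mathfrak d,\operatorname{non}\mathcal N\}$.

(d) *If a Polish group $G$ has a continuous homomorphism onto a non-discrete locally compact Polish group, then $\operatorname{cov}\mathcal{HM}(G)=\operatorname{cov}\mathcal M$ and $\operatorname{non}\mathcal{HM}(G)=\operatorname{non}\mathcal M$.*

Parts (a), (b) and (d) apply to $\mathbb Z^\omega$ and to every infinite-dimensional separable Banach space.

### Previous proofs

Part (a) is the main contribution of [EP]. There the authors construct small closed sets, indexed by $2^\omega$, whose union over any nonempty perfect set of indices contains a translate of every compact set. Their construction involves a poset of labelled trees, an embedding of this poset into $\omega^{<\omega}$, a nested system of balls indexed by it, a fusion argument with König's lemma, and a proof of Effros measurability.

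Part (b) is quoted in [EP] from Elekes and Vidnyánszky [EV] for $\mathcal{HN}$ and from Doležal and Vlasák [DV] for $\mathcal{HM}$. These papers are written for abelian groups, and [EV] remarks that its proof extends to groups with a two-sided invariant metric. They construct small sets with no small hull in a prescribed Borel class. The proof in [EV] uses universal sets, the space of probability measures, and a Borel map translating all compact sets apart.

Banakh, Głąb, Jabłońska and Swaczyna [BGJS, Sections 13–14] extend these results to Haar-$\mathcal I$ sets, for abelian groups only. The proof of (c) in [EP] relies on Banakh's computation [Ba] for generalized Haar null sets. The proof of (d) relies on [BGJS] and Michael's selection theorem.

### What is new

The first contribution is the proof of (a) in Section 2. We replace the labelled trees by the locally constant functions from $2^\omega$ into a countable dense subset of $G$. The balls at different scales are then chosen independently and need not be nested. Fusion becomes uniform approximation of a continuous function, and measurability is visible from the definition. Smallness follows from a gap in the set of distances.

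The second contribution is the following property of the same sets. The corresponding bound in [EP] is $\omega_1$ instead of countable, and to my knowledge the stronger statement is new.

**Theorem B.** *Let $G$ be as in* (a). *There are closed sets $A_x\in\mathcal{HN}(G)\cap\mathcal{HM}(G)$, $x\in2^\omega$, such that every small set contains $A_x$ for only countably many $x$.*

This is proved in Section 3. It gives (b) for both ideals at once, and it is not needed for (a). Section 4 proves (c) and (d). The arguments there are streamlined versions of known ones from [So2], [Ba], [Da] and [EP].

Several ideas are borrowed. Translating finite sets apart at rapidly decreasing scales is due to Solecki [So1]. Sets meeting each translate of a Cantor set at most once appear in [EV], and testing sets with continuous maps from $2^\omega$ is the viewpoint of [BGJS]. The counting argument at the end of Section 2 is from [EP]. Lemma 3 is the Borel case of a theorem of Louveau [Lo] (see also [Mi]), and we prove it in full. Theorem B was suggested by an analogous result of Hathaway [Ha] on disjoint Borel functions.

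### Standard facts used

Besides the theorems of Fubini, Kuratowski–Ulam and Borel–Cantelli, and the regularity of Borel probability measures on Polish spaces, we use the following.

* **(F1)** A compatible two-sided invariant metric on a Polish group is complete. A continuous surjective homomorphism of Polish groups is open. [BK, 1.2.2, 1.2.6]
* **(F2)** Every nonempty compact metric space is a continuous image of $2^\omega$. [Ke, 4.18]
* **(F3)** A coanalytic set is a union of $\omega_1$ Borel sets. Hence it contains a Cantor set or has size at most $\omega_1$. [Ke, 25.16, 13.6]
* **(F4)** Let $Y,L$ be Polish spaces and let $E\subseteq Y\times L$ be Borel. Suppose that all sections $E_y$ are nonmeager, or that all have positive measure for one Borel probability measure on $L$. Then $E$ contains the graph of a Borel function $Y\to L$. [Ke, 18.6, 18.7]
* **(F5)** The null ideal of an atomless Borel probability measure on a Polish space has the same invariants as $\mathcal N$. The meager ideal of a nonempty Polish space without isolated points has the same invariants as $\mathcal M$. [BJ]

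## 2. The construction and the cofinality

In Sections 2 and 3, $G$ is as in (a), $d$ is a compatible two-sided invariant metric, and $|g|=d(g,e)$.

**Scales.** Since $d$ is complete and $G$ is not locally compact, no ball is totally bounded and $e$ is not isolated. Put $\delta_{-1}=1$. For $n=0,1,\dots$ choose $a_n\ne e$ so close to $e$ that, with $\delta_n=|a_n|/10$,
$$\{t:|t|<\delta_{n-1}\}\text{ is not covered by finitely many open balls of radius }20\delta_n. \tag{1}$$
In particular $20\delta_n<\delta_{n-1}$, and so $\sum_{m>n}\delta_m<\delta_n/10$.

**The sets.** Fix a countable dense set $Q\subseteq G$. Let $P$ be the set of functions $p:2^\omega\to Q$ that depend on only finitely many coordinates. Then $P$ is countable and each $p\in P$ has finite range.

For each $n$, go through an enumeration of $P$ and choose $t_{n,p}\in G$ with $|t_{n,p}|<\delta_{n-1}$ so that
$$d\big(p(x)t_{n,p},\ p'(x)t_{n,p'}\big)\ge 20\delta_n\qquad(p\neq p',\ x\in2^\omega). \tag{2}$$
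This is possible by (1). Indeed, $t_{n,p}$ only has to avoid the open balls of radius $20\delta_n$ around the points $p(x)^{-1}p'(x)t_{n,p'}$ with $p'$ preceding $p$, and there are finitely many such points. Define
$$A_x=\big\{g\in G:\ \forall n\ \exists p\in P\quad d\big(g,\,p(x)t_{n,p}\big)\le3\delta_n\big\}\qquad(x\in2^\omega).$$
The set $\{(x,g):g\in A_x\}$ is Borel, since both quantifiers range over countable sets. Each $A_x$ is closed, since for fixed $n$ the closed balls in its definition are at least $14\delta_n$ apart.

**Lemma 1.** *Each $A_x$ is both Haar null and Haar meager.*

*Proof.* By (2), for every $n$ the distance between two points of $A_x$ is either at most $6\delta_n$ or at least $14\delta_n$. By invariance, the same is true of every translate $gA_xh$.

Define a continuous map $\gamma:2^\omega\to G$ by the uniformly convergent product
$$\gamma(\sigma)=a_0^{\sigma(0)}a_1^{\sigma(1)}a_2^{\sigma(2)}\cdots .$$
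Suppose that $\sigma$ and $\tau$ first differ at $n$. Their partial products through index $n$ are at distance exactly $|a_n|=10\delta_n$. The remaining factors move each product by at most $\sum_{m>n}10\delta_m<\delta_n$. Thus
$$8\delta_n<d(\gamma(\sigma),\gamma(\tau))<12\delta_n .$$
Hence $\gamma^{-1}(gA_xh)$ has at most one point. So $\gamma$ witnesses that $A_x$ is Haar meager, and the image under $\gamma$ of the coin-tossing measure witnesses that it is Haar null. ∎

Since $\gamma$ is injective, singletons also belong to both ideals.

For $s\in P^n$ put $h_s=t_{0,s_0}t_{1,s_1}\cdots t_{n-1,s_{n-1}}$, with $h_\emptyset=e$. For $y=(y_0,y_1,\dots)\in P^\omega$ put $h_y=\lim_n h_{y|n}$. The limit exists, and
$$d(h_y,h_{y|(n+1)})\le\sum_{m\ge n}\delta_m<2\delta_n. \tag{3}$$
In particular, $y\mapsto h_y$ is continuous when $P$ is given the discrete topology.

**Lemma 2.** *Let $g\in G$, $x\in2^\omega$ and $y\in P^\omega$. If $d\big(gh_{y|n},\,y_n(x)\big)<\delta_n$ for all $n$, then $gh_y\in A_x$.*

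*Proof.* Multiplying on the right by $t_{n,y_n}$ gives $d\big(gh_{y|(n+1)},\,y_n(x)t_{n,y_n}\big)<\delta_n$. By (3), $d\big(gh_y,\,y_n(x)t_{n,y_n}\big)<3\delta_n$. ∎

**Proof of Theorem A(a).** Let $B$ be a small Borel set, and put
$$X_B=\{x\in2^\omega:A_x\subseteq B\}.$$
This set is coanalytic, as its complement is the projection of the Borel set $\{(x,g):g\in A_x\setminus B\}$. We show that it contains no Cantor set.

There is a nonempty compact $K\subseteq G$ such that $Kh\not\subseteq B$ for all $h$. Indeed, take a compact set of positive witness measure, or the range of a witness map. Suppose that $C\subseteq X_B$ is a Cantor set. By (F2) there is a continuous surjection $f:C\to K$.

Every continuous map $C\to G$ is uniformly continuous, so it can be approximated uniformly on $C$ by members of $P$. We can therefore choose $y_0,y_1,\ldots\in P$ successively so that
$$d\big(f(x)h_{y|n},\,y_n(x)\big)<\delta_n\qquad\text{for all }x\in C .$$
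By Lemma 2, $f(x)h_y\in A_x\subseteq B$ for all $x\in C$. Thus $Kh_y\subseteq B$, a contradiction. By (F3), we conclude that $|X_B|\le\omega_1$.

Now take a cofinal family of size $\kappa$ in either ideal. We may assume that its members $B$ are Borel. By Lemma 1 the sets $X_B$ cover $2^\omega$, so $\mathfrak c\le\kappa\cdot\omega_1$. The family covers $G$, so $\kappa$ is uncountable. Hence $\kappa\ge\mathfrak c$. Conversely, the Borel members of the ideal form a cofinal family of size at most $\mathfrak c$. ∎

## 3. The additivity

For an infinite $X\subseteq2^\omega$ and $q\in Q$, let
$$W(X,q)=\{p\in P:\ p(x)=q\text{ for some }x\in X\}.$$
Any finitely many sets $W(X_i,q_i)$ have a common element: pick distinct points $x_i\in X_i$, and then $p\in P$ with $p(x_i)=q_i$ for each $i$. Fix an ultrafilter $\mathcal U$ on $P$ containing all the sets $W(X,q)$.

A *rule* is a map $R:P^{<\omega}\to\mathcal U$. For $s\in P^{<\omega}$, let
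$$[s,R]=\{y\in P^\omega:\ y\text{ extends }s,\text{ and }y_n\in R(y|n)\text{ for all }n\ge\operatorname{lh}(s)\},$$
where $\operatorname{lh}(s)$ is the length of $s$. Say that $s$ *forces* $E\subseteq P^\omega$ if $[s,R]\subseteq E$ for some rule $R$. We need three observations.

1. The sets forced by $s$ form a proper filter. This is because $[s,R]\ne\emptyset$ and two rules can be intersected pointwise.
2. Given a rule $R_s$ for each $s$, the single rule $R(u)=\bigcap_{s\subseteq u}R_s(u)$ satisfies $[s,R]\subseteq[s,R_s]$ for every $s$.
3. If $\{p:s^\frown p\text{ forces }E\}\in\mathcal U$, then $s$ forces $E$. Indeed, by Observation 2 one rule $R$ works for all these $s^\frown p$, and we may redefine $R(s)$ to be this set of $p$.

**Lemma 3.** *If $E\subseteq P^\omega$ is Borel, then every $s$ forces $E$ or its complement.*

*Proof.* The class of sets with this property is closed under complements. It contains the sets $\{y:y_n=p\}$, which generate the Borel sets. For these, the case $n<\operatorname{lh}(s)$ is trivial, and otherwise we use the constant rule whose value is whichever of $\{p\}$ and $P\setminus\{p\}$ lies in $\mathcal U$.

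It remains to treat $E=\bigcup_iE_i$, where each $E_i$ has the property. Call $u\in P^{<\omega}$ *bad* if it does not force $E$. A bad $u$ forces no $E_i$, so it forces the complement of each $E_i$. Hence there is a rule $R_u$ with
$$[u,R_u]\cap(E_0\cup\dots\cup E_{\operatorname{lh}(u)})=\emptyset .$$
By Observation 3, we may shrink $R_u(u)$ so that $u^\frown p$ is bad for all $p\in R_u(u)$. Choose $R_u$ arbitrarily for the other $u$, and combine these rules into $R$ as in Observation 2.

Let $s$ be bad and $y\in[s,R]$. By induction, $y|n$ is bad for every $n\ge\operatorname{lh}(s)$. Since $y\in[y|n,R]$, we get $y\notin E_0\cup\dots\cup E_n$ for all such $n$. So $s$ forces the complement of $E$. ∎

**Proof of Theorem B.** By Lemma 1, it suffices to show that $X_B$ is countable for every small Borel set $B$.

There are a compact $K\subseteq G$ and a Borel map $z:P^\omega\to K$ such that
$$z(y)h_y\notin B\qquad\text{for all }y\in P^\omega. \tag{4}$$
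If $B$ is Haar null, take $K$ of positive witness measure and apply (F4) to $\{(y,k)\in P^\omega\times K:kh_y\notin B\}$. If $B$ is Haar meager with witness $w:L\to G$, take $K=w(L)$, apply (F4) to $\{(y,l):w(l)h_y\notin B\}$, and compose with $w$.

Let $s\in P^n$. Since $Kh_s$ is compact, finitely many of the Borel sets
$$E_{s,q}=\{y\in P^\omega:\ d(z(y)h_s,\,q)<\delta_n\}\qquad(q\in Q)$$
cover $P^\omega$. By Lemma 3 and Observation 1, $s$ forces one of them, say $E_{s,q_s}$. By Observation 2, there is a single rule $R$ with $[s,R]\subseteq E_{s,q_s}$ for all $s$.

Each set
$$F_s=\{x\in2^\omega:\ p(x)\ne q_s\text{ for all }p\in R(s)\}$$
is finite. Otherwise $W(F_s,q_s)$ and $R(s)$ would be disjoint members of $\mathcal U$.

Let $x\notin\bigcup_sF_s$. Choose $y_n\in R(y|n)$ successively so that $y_n(x)=q_{y|n}$. For every $n$ we then have $y\in[y|n,R]$, and therefore
$$d\big(z(y)h_{y|n},\,y_n(x)\big)<\delta_n .$$
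By Lemma 2 and (4), $z(y)h_y\in A_x\setminus B$. So $X_B$ is contained in the countable set $\bigcup_sF_s$. ∎

**Proof of Theorem A(b).** Both ideals are $\sigma$-ideals. If $X\subseteq2^\omega$ has size $\omega_1$, then $\bigcup_{x\in X}A_x$ belongs to neither of them, by Theorem B. ∎

## 4. Covering numbers and uniformities

We use the following immediate fact about ideals $\mathcal I$ on $S$ and $\mathcal J$ on $T$.

$(\ast)$ *If $\varphi:S\to T$ satisfies $\varphi^{-1}(E)\in\mathcal I$ for all $E\in\mathcal J$, then $\operatorname{cov}\mathcal I\le\operatorname{cov}\mathcal J$ and $\operatorname{non}\mathcal I\ge\operatorname{non}\mathcal J$.*

For $u\in\omega^\omega$, let $\mu_u$ be the measure on $\mathbb Z^\omega$ that is the product of the uniform probability measures on the integer intervals $[-u(n),u(n)]$. It is atomless if $u$ is everywhere positive. We write $\le^*$ for eventual domination.

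**Lemma 4.** *For every Haar null Borel set $B\subseteq\mathbb Z^\omega$ there is $f\in\omega^\omega$ such that $\mu_u(B)=0$ whenever $f\le^*u$.*

*Proof.* Restrict a witness measure to a compact set of positive measure and normalize it. This gives a witness $\mu$ concentrated on a box $K=\prod_n[-k(n),k(n)]$. Put $f(n)=2^nk(n)$. If $f\le^*u$, then
$$c=\prod_n\frac{2u(n)+2k(n)+1}{2u(n)+1}<\infty .$$

For $v\in K$, the interval with centre $v(n)$ and radius $u(n)+k(n)$ contains $[-u(n),u(n)]$. Hence $\mu_u(E)\le c\,\mu_{u+k}(E-v)$ for every basic cylinder $E$. The inequality extends to open sets, which are disjoint unions of cylinders, and then to Borel sets by regularity. By Fubini's theorem,
$$\mu_u(B)\le c\int\mu_{u+k}(B-v)\,d\mu(v)=c\int\mu(B-g)\,d\mu_{u+k}(g)=0 .$$
∎

**Proof of Theorem A(c).** Write $\mathcal{HN}=\mathcal{HN}(\mathbb Z^\omega)$.

By Lemma 4, any fewer than $\mathfrak b$ Haar null sets are all null for a single atomless $\mu_u$. By (F5), $\operatorname{cov}\mathcal{HN}\ge\min\{\mathfrak b,\operatorname{cov}\mathcal N\}$.

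Next take a dominating family of $\mathfrak d$ positive functions. For each $u$ in it, choose a set of size $\operatorname{non}\mathcal N$ that is not $\mu_u$-null. By Lemma 4, the union of these sets is not Haar null. So $\operatorname{non}\mathcal{HN}\le\max\{\mathfrak d,\operatorname{non}\mathcal N\}$.

For the reverse inequalities, consider first the reduction map $\mathbb Z^\omega\to(\mathbb Z/2\mathbb Z)^\omega$. The preimage of a set of Haar measure zero is Haar null, with the coin-tossing measure on $\{0,1\}^\omega$ as a witness. By $(\ast)$, $\operatorname{cov}\mathcal{HN}\le\operatorname{cov}\mathcal N$ and $\operatorname{non}\mathcal{HN}\ge\operatorname{non}\mathcal N$.

Finally, for $f\in\omega^\omega$ let
$$D_f=\{g\in\mathbb Z^\omega:\ |g(n)|\le f(n)\text{ for infinitely many }n\}.$$
If $u(n)=2^n(2f(n)+1)$, then every translate of the Borel set $D_f$ is $\mu_u$-null, by Borel–Cantelli. So $D_f$ is Haar null. Also, $g\in D_f$ whenever $f\not\le^*(|g(n)|)_{n\in\omega}$. Thus the sets $D_f$, for $f$ in an unbounded family, cover $\mathbb Z^\omega$, and every set of size less than $\mathfrak d$ lies in a single $D_f$. So $\operatorname{cov}\mathcal{HN}\le\mathfrak b$ and $\operatorname{non}\mathcal{HN}\ge\mathfrak d$. ∎

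**Proof of Theorem A(d).** Let $\varphi:G\to H$ be the given homomorphism. Both groups are uncountable, so neither has isolated points. By $(\ast)$ and (F5), it suffices to prove the following two statements.

*Every Haar meager Borel set $B\subseteq G$ is meager.* Let $w:L\to G$ be a witness. For each fixed $g$, the Borel set $\{(l,g):w(l)g\in B\}$ has a meager section in $L$. By Kuratowski–Ulam, $w(l)^{-1}B$ is meager in $G$ for some $l$. Hence $B$ is meager.

*If $M\subseteq H$ is a meager Borel set, then $\varphi^{-1}(M)$ is Haar meager.* Fix a nonempty open $V\subseteq H$ with compact closure, and a complete compatible metric on $G$. Since $\varphi$ is open and onto, compactness lets us choose finite sets $S_n\subseteq G$ successively so that
$$\overline V\subseteq\varphi(O_n)\quad\text{and}\quad S_{n+1}\subseteq O_n,$$
where $O_n$ is the open $2^{-n}$-neighbourhood of $S_n$. The set $\bigcup_nS_n$ is totally bounded, so its closure $L$ is compact. For $v\in V$, the closed set $\varphi^{-1}(v)$ is at distance zero from $L$, so it meets $L$. Thus $V\subseteq\varphi(L)$. By compactness and Zorn's lemma, we may shrink $L$ to a minimal compact set with this property.

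Suppose that $E\subseteq H$ is closed and nowhere dense, and that $O\subseteq L\cap\varphi^{-1}(E)$ is relatively open in $L$. The compact set $\varphi(L\setminus O)$ contains $V\setminus E$, and hence contains $V$. By minimality, $O=\emptyset$. Therefore the preimage of every meager subset of $H$ meets $L$ in a relatively meager set. Since
$$g\,\varphi^{-1}(M)\,h=\varphi^{-1}\big(\varphi(g)M\varphi(h)\big),$$
the inclusion $L\to G$ witnesses that $\varphi^{-1}(M)$ is Haar meager. ∎

## References

[Ba] T. Banakh, *Cardinal characteristics of the ideal of Haar null sets*, Comment. Math. Univ. Carolin. 45 (2004), 119–137.

[BGJS] T. Banakh, S. Głąb, E. Jabłońska, J. Swaczyna, *Haar-$\mathcal I$ sets: looking at small sets in Polish groups through compact glasses*, arXiv:1803.06712.

[BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[BK] H. Becker, A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.

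[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972), 255–260.

[Da] U. B. Darji, *On Haar meager sets*, Topology Appl. 160 (2013), 2396–2400.

[DV] M. Doležal, V. Vlasák, *Haar meager sets, their hulls, and relationship to compact sets*, J. Math. Anal. Appl. 446 (2017), 852–863.

[EN] M. Elekes, D. Nagy, *Haar null and Haar meager sets: a survey and new results*, arXiv:1606.06607.

[EP] M. Elekes, M. Poór, *Cardinal invariants of Haar null and Haar meager sets*, arXiv:1908.05776.

[EV] M. Elekes, Z. Vidnyánszky, *Haar null sets without $G_\delta$ hulls*, Israel J. Math. 209 (2015), 199–214.

[Ha] D. Hathaway, *Disjoint Borel functions*, Ann. Pure Appl. Logic 168 (2017), 1552–1563.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Lo] A. Louveau, *Une méthode topologique pour l'étude de la propriété de Ramsey*, Israel J. Math. 23 (1976), 97–116.

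[Mi] A. W. Miller, *Hechler and Laver trees*, arXiv:1204.5198.

[So1] S. Solecki, *On Haar null sets*, Fund. Math. 149 (1996), 205–210.

[So2] S. Solecki, *Haar null and non-dominating sets*, Fund. Math. 170 (2001), 197–217.
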